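\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\ft}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\title{Can an amplifier of selection be faster\\ than a well-mixed population?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moran process on a graph describes the spread of a mutant of fitness $r>1$ in a structured population. A graph amplifies selection if the mutant is more likely to take over there than on the complete graph. Known amplifiers slow the process down, and Tkadlec, Pavlogiannis, Chatterjee and Nowak asked whether this can be avoided. We show that at a given fitness it can. For every $r\in(1,1.1]$ and every large population size, we construct an unweighted directed graph on which fixation is at least $30\%$ more likely and takes at least $10\%$ less time than on the complete graph. As $r\downarrow1$, the probability can be almost doubled while the time is cut by almost a quarter, and we prove that a quarter is optimal. The proofs follow lines of descent forwards and backwards in time.
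\end{abstract}

\section{Introduction}

We study the time that an advantageous mutant needs to take over a structured population, in the model of Lieberman, Hauert and Nowak~\cite{LHN}. They showed that some structures, such as the star, make a takeover more likely than it is in a well-mixed population. It was later observed that these structures are slow, sometimes so slow that they reduce the overall rate of evolution~\cite{FRT,HT}. General bounds on the duration of the process are proved in~\cite{DGRS,BNT,KT}.

The model is as follows. A \emph{graph} $G$ is a set $V$ of $N$ vertices together with an irreducible stochastic matrix $W$ indexed by $V$. It is \emph{unweighted} if $W(u,\cdot)$ is the uniform law on the out-neighbours of $u$ in a directed graph without loops or multiple edges. Every vertex carries either a \emph{resident}, of fitness $1$, or a \emph{mutant}, of fitness $r>1$. At each step a vertex $u$ is chosen with probability proportional to its fitness, and its type is copied to a vertex with law $W(u,\cdot)$. Initially there is one mutant, at a uniformly chosen vertex. \emph{Fixation} is the event that eventually all vertices carry mutants. We write $\fp_r(G)$ for its probability, and $\ft_r(G)$ for the expected number of steps until it occurs, conditionally on its occurring. The well-mixed population is the complete graph $K_N$, for which (see~\cite{TPCN19})
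\begin{equation}\label{eq:KN}
\fp_r(K_N)=\frac{1-r^{-1}}{1-r^{-N}},\qquad \ft_r(K_N)=\Big(\frac{r+1}{r-1}+o(1)\Big)N\log N\quad\text{as }N\to\infty .
\end{equation}
We call $G$ an \emph{amplifier at fitness $r$} if $\fp_r(G)>\fp_r(K_N)$.

Tkadlec, Pavlogiannis, Chatterjee and Nowak~\cite{TPCN19} proved that the process lasts $\Omega(N\log N)$ steps on average on any amplifier. They also built amplifiers with fixation time $O(N^{1+\alpha}\log N)$ for every $\alpha>0$. In~\cite{TPCN21} they obtained weighted graphs whose fixation probability tends to $1$ and whose fixation time exceeds $N\log N$ by an arbitrarily slowly growing factor. The only graph faster than $K_N$ reported in~\cite{TPCN19} is a small directed graph which lowers the fixation probability. This led them to ask whether any amplifier has a shorter fixation time than the complete graph of the same size. Our main result gives a positive answer at every fitness up to $1.1$, the value used in their main numerical comparisons.

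\begin{thm}\label{thm:main}
Let $1<r\le1.1$. For every sufficiently large $N$ there is an unweighted graph $G_N$ with $N$ vertices such that
\[
\fp_r(G_N)\ge1.3\,\fp_r(K_N)\qquad\text{and}\qquad \ft_r(G_N)\le0.9\,\ft_r(K_N).
\]
Moreover, given $\eps>0$, the constants $1.3$ and $0.9$ can be replaced by $2-\eps$ and $\frac34+\eps$ for all $r$ close enough to $1$.
\end{thm}

The factor $2$ is that of a large star, whose fixation probability tends to $1-r^{-2}$ but whose fixation time is of order $N^2\log N$. The next result shows that the constant $\frac34$ cannot be improved, even with weights and loops.

\begin{thm}\label{thm:lower}
Let $1<q\le r$, and let $G_N$ be graphs with $N$ vertices such that $\liminf_N\fp_q(G_N)>0$. Then
\[
\ft_r(G_N)\ge\Big(\frac1{r-1}+\frac1{qr-1}-o(1)\Big)N\log N .
\]
\end{thm}

Taking $q=r$, amplifiers at fitness $r$ satisfy $\ft_r(G_N)/\ft_r(K_N)\ge(r+2)/(r+1)^2-o(1)$, and this bound tends to $\frac34$ as $r\downarrow1$.

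The word amplifier also has a stricter meaning. The numerical comparisons of~\cite{TPCN19} are made at a given fitness, as ours are, but the formal definition there requires $\fp_q(G)>\fp_q(K_N)$ for \emph{every} $q>1$. Our graphs can be made to amplify on any prescribed interval $[r,R]$ (Remark~\ref{rem:range}), but we do not settle the question under this stricter definition. Letting $q\downarrow1$ in Theorem~\ref{thm:lower} does show that amplifiers in the strict sense satisfy $\ft_r(G_N)/\ft_r(K_N)\ge2/(r+1)-o(1)$. The conclusion of Theorem~\ref{thm:main} is therefore false for them, and any proportion of time that they save vanishes as $r\downarrow1$.

We deduce Theorem~\ref{thm:main} from a more precise statement. Set
\[
a_b(r)=\frac{1-r^{-2}}{b+1}\Big(\frac{br}{r+1/b}+\frac{r}{r+b}\Big),\qquad
\kappa_1=\frac1{r\log r},\qquad \kappa_2=\frac{1-\log_2(3-2r^2)}{r^2-1}.
\]

\begin{prop}\label{prop:construction}
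Let $r>1$, let $b\ge2$ be an integer with $b(r^2-1)<1$, and let $\eps>0$. For every sufficiently large $N$ there is an unweighted graph $G_N$ with $N$ vertices such that
\[
\fp_r(G_N)\ge a_b(r)-\eps\qquad\text{and}\qquad \ft_r(G_N)\le\big(r(\kappa_1+\kappa_2)-1+\eps\big)N\log N .
\]
\end{prop}

Here is the idea. On $K_N$, in continuous time, the mutants first multiply at exponential rate $r-1$, and the last residents then disappear at the same rate. We shorten the second phase. Almost all vertices of our graph lie in a bounded number of layers, which provide the amplification. Their descendants then enter a long funnel, whose layers shrink by a factor $H$ slightly smaller than $r$. A mutant family can just get through the funnel. At the far end it takes over a small clique, which quickly sends mutants to the whole graph. The remaining residents must then pass through the same funnel, where they disappear at rate about $rH-1\approx2(r-1)$.

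\paragraph{Outline.} Section~\ref{sec:upper} sets up the process in continuous time, describes the graphs, and proves Proposition~\ref{prop:construction} and Theorem~\ref{thm:main}. In Section~\ref{sec:lower} we show that a graph on which mutants can fix has many disjoint ancestral lines, and deduce Theorem~\ref{thm:lower}. Section~\ref{sec:open} lists some open questions.

\section{Graphs that amplify and accelerate}\label{sec:upper}

\subsection{The graphical construction of the Moran process}

We use the standard construction of the biased voter model~\cite{Harris78,BG}. For every ordered pair $(u,v)$, draw \emph{neutral arrows} from $u$ to $v$ at rate $W(u,v)$ and \emph{selective arrows} at rate $(r-1)W(u,v)$, according to independent Poisson processes. At a neutral arrow, $v$ takes the type of $u$. At a selective arrow, $v$ becomes a mutant if $u$ is one. Let $A_t$ be the set of mutants at time $t$, and let $\tau$ be the first time at which $A_t\in\{\varnothing,V\}$. Neutral arrows leave each vertex at rate $1$, and they enter $v$ at rate
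\[
\theta(v)=\sum_{u}W(u,v),
\]
which is called the \emph{temperature} of $v$.

An \emph{open path} runs forwards in time and may follow any arrow, but may not wait at a vertex past the tip of a neutral arrow. Then $v\in A_t$ if and only if an open path leads from $A_0\times\{0\}$ to $(v,t)$. Hence $A_t$ is increasing in $A_0$ and in $r$, and the process started from a union of sets is the union of the processes started from each of them. The \emph{ancestral line} of $(v,t)$ runs backwards in time, and follows from tip to tail every neutral arrow whose tip it meets. It stays at a vertex $w$ for an exponential time of rate $\theta(w)$. Read forwards, it is an open path.

The steps of the Moran process are the neutral arrows and the selective arrows leaving mutants. They occur at total rate $N+(r-1)|A_t|$. Conditioning on the sequence of steps gives
\begin{equation}\label{eq:steps}
\ft_r(G)=\E\Big[\int_0^\tau\big(N+(r-1)|A_t|\big)\,dt\ \Big|\ \text{fixation}\Big].
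\end{equation}

\subsection{On every graph, the mutants multiply at rate at most $r-1$}

\begin{lem}\label{lem:growth}
Starting from one mutant at a uniform vertex, $\E|A_t|\le e^{(r-1)t}$ for every $t\ge0$.
\end{lem}

\begin{proof}
Let $m_t(u)=\E[\,|A_t|\mid A_0=\{u\}]$. The mean number of mutants starting from $\{u,v\}$ is at most $m_t(u)+m_t(v)$, so the backward equation gives $m_t'\le rWm_t-\theta m_t$. By Young's inequality $rx^{r-1}y\le(r-1)x^r+y^r$,
\[
\frac1r\,\frac{d}{dt}\sum_um_t(u)^r\le\sum_{u,v}W(u,v)\,r\,m_t(u)^{r-1}m_t(v)-\sum_v\theta(v)m_t(v)^r\le(r-1)\sum_um_t(u)^r .
\]
Thus $N^{-1}\sum_um_t(u)^r\le e^{r(r-1)t}$, and the claim follows from Jensen's inequality.
\end{proof}

\subsection{Description of the graphs}

Fix $r,b,\eps$ as in Proposition~\ref{prop:construction}. Choose $\zeta\in(0,r^2-1)$, $H\in(1,r)$, $\delta\in(0,1-1/r)$ and $0<\lambda<r(1-\delta)H-1$ such that, with $g=-\log_2(1-2\lambda)$,
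\begin{equation}\label{eq:parameters}
\frac{\log\big(r/(H-\zeta)\big)}{\zeta\log H}<\kappa_1+\eps\qquad\text{and}\qquad\frac{1+g}{\lambda}+2\delta<\kappa_2+\eps .
\end{equation}
To achieve this, first take $\zeta$ small, and then take $H$, $\delta$ and $\lambda$ close to $r$, $0$ and $r^2-1$. Next choose $\gamma>0$ so small that
\[
\theta_0:=\frac1{b+\gamma}>r^2-1\qquad\text{and}\qquad\eta:=\gamma(H-1)<r-H .
\]
The last parameter is a large integer $\ell$, which will be fixed in Section~\ref{sec:proofmain}.

For large $n$, let $k$ and $h$ be the largest integers with $n2^{-k}\ge\log^6n$ and $nH^{-h}\ge\log^5n$. Put $m=\lceil n2^{-k}\rceil$ and $L=\lceil\sqrt{\log n}\,\rceil$. The vertices are partitioned into the following \emph{blocks}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Part & Blocks & Size & Limiting temperature\\
\hline
Latch & $C$ & $m$ & $1/2$\\
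Filter & $F_1,\dots,F_L$ & $m$ & $1/2$ for $F_1$, then $1$\\
Cascade & $D_1,\dots,D_k$ & $|D_i|=\lceil n2^{i-k}\rceil$ & $1/2$\\
Sprinkler & $J$ & $\lceil\gamma n\rceil$ & $\theta_0$\\
Body & $B_1,B_3,\dots,B_{2\ell-1}$ & $bn$ & $\theta_0$ for $B_1$, then $1/b$\\
 & $B_2,B_4,\dots,B_{2\ell}$ & $n$ & $b$\\
Funnel & $P_1,\dots,P_h$ & $|P_i|=\lceil nH^{-i}\rceil$ & $H+\eta$\\
\hline
\end{tabular}
\end{center}

We write $F$, $D$, $B$ and $P$ for the unions of the corresponding blocks. The notation $U\to U'$ means that every vertex of $U$ has an edge to every vertex of $U'$ other than itself. The edges are
\begin{gather*}
C\to C\cup F_1,\qquad F_1\to\cdots\to F_L\to D_1\to\cdots\to D_k\to B_1\cup J,\\
B_1\to\cdots\to B_{2\ell}\to P_1\to\cdots\to P_h\to C,\qquad J\to P .
\end{gather*}
The body is an unrolled complete bipartite graph, which is a known amplifier~\cite{MGP}. Geometrically shrinking layers already appear in~\cite{LHN}, with a large ratio and for the purpose of amplification.

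The graph is strongly connected, and it has $\big(\ell(b+1)+2+\gamma+\frac1{H-1}+o(1)\big)n$ vertices. Given $N$, take the largest $n$ for which this number is at most $N$, and add the $o(n)$ missing vertices to $B_1$. This defines $G_N$.

The temperature is constant on each block, and it converges to the value in the table uniformly over the blocks. In the funnel, the previous block contributes $H+o(1)$ and the sprinkler contributes $|J|/|P|=\eta+o(1)$. In the latch, the funnel contributes only $|P_h|/m=o(1)$. All limiting temperatures are at least $\theta_0$, and all entries of $W$ are at most $\log^{-5}n$.

In the rest of Section~\ref{sec:upper}, limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to $1$. Implicit constants may depend on all the fixed parameters, unless we say otherwise.

\subsection{A surviving family of mutants takes over the latch}

Let $X_t=|A_t\cap C|$, and let $\sigma$ be the first time at which $X_t\ge(1-\delta/2)m$. The arrows inside $C$ raise $X$ at rate $rX(m-X)/(2m-1)$, while $X$ decreases at rate at most $X(m-X)/(2m-1)+X|P_h|/m$. When $X<(1-\delta/2)m$ and $n$ is large, the first rate is at least $\delta X/4$, and at least $\sqrt r$ times the second. It follows that
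\begin{equation}\label{eq:super}
r^{-X_t/2}\text{ is a supermartingale as long as }X_t<(1-\delta/2)m .
\end{equation}
In particular, each level $x\ge1$ is visited $O(1)$ times on average before $\sigma$, and each visit has mean duration $O(1/x)$. So, from any configuration,
\begin{equation}\label{eq:exit}
\text{the mean time until }X_t=0\text{ or }t=\sigma\text{ is }O(\log m)=o(\log n).
\end{equation}

Consider the branching process in which an individual gives birth at rate $r$, places its children in the next block, and dies at a rate equal to the limiting temperature of its own block. We regard the funnel as infinitely long. Let $\theta_i$ be the limiting temperature of $B_i$, and let $p_i$ be the survival probability starting from one individual in $B_i$. The offspring laws are geometric, so
\begin{equation}\label{eq:recursion}
\frac1{p_i}=1+\frac{\theta_i}{rp_{i+1}}\quad(1\le i\le2\ell),\qquad p_{2\ell+1}=1-\frac{H+\eta}r>0 .
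\end{equation}
For $2\le i<2\ell$ we have $\theta_i\theta_{i+1}=1$, and hence $1/p_i=1+\theta_i/r+r^{-2}/p_{i+2}$. This recursion is a contraction. The $p_i$ are therefore bounded away from zero uniformly in $i$ and $\ell$, and for $i\ge2$ they approach $(1-r^{-2})\,r/(r+\theta_i)$ as $2\ell-i\to\infty$. Consequently
\begin{equation}\label{eq:average}
\lim_{\ell\to\infty}\ \lim_{n\to\infty}\ \frac1N\sum_{i=1}^{2\ell}|B_i|\,p_i=a_b(r).
\end{equation}

\begin{lem}\label{lem:latch}
Start from one mutant at a vertex $v$.
\begin{enumerate}
\item[(i)] If $v\in B_i$, then $\sigma\le(\kappa_1+\eps)\log n$ with probability at least $p_i-o(1)$, and the mutants die out by time $\eps\log n$ with probability at least $1-p_i-o(1)$.
\item[(ii)] There is $c_0>0$, independent of $\ell$, such that $\P(\sigma\le(\kappa_1+\eps)\log n)\ge c_0$ for all large $n$ and all $v\in B\cup P\cup C$.
\end{enumerate}
\end{lem}

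\begin{proof}
Let $v\in B\cup P$ and $M=\lceil\log n\rceil$. We follow some of the mutants by marking them. Initially $v$ is marked. A mark is erased by the next neutral arrow into its vertex. An arrow leaving a marked vertex creates a mark at its tip, unless that block has already received $M$ marks. Marks that reach $C$ are counted and then discarded. Every marked vertex carries a mutant.

Call an arrow between two marked vertices a \emph{collision}. Apart from collisions, the marks evolve as a branching process with birth rate $r$ and death rates $\theta(\cdot)$, truncated at $M$ individuals per block. There are $O(M\log n)$ marks in all. Each has mean lifetime $O(1)$ and causes collisions at rate $O(M\log^{-5}n)$. We may therefore couple the marks with the truncated branching process so that whp they agree and no collision occurs.

In the funnel, the mean number of children is $r/(H+\eta)+o(1)>1$. By Chernoff's bound there is $c>0$, independent of $\ell$, with the following property. If a block of the funnel receives $x\ge1$ individuals, then the next block receives at least $\min(M,x+1)$ of them with probability at least $1-e^{-cx}$. Note that $he^{-cM}\to0$, and that $h\ge2M$ for large $n$ because $H^2<3/2$. On survival, the generation sizes of the limiting branching process tend to infinity. Hence, for $v\in B_i$, the latch receives $M$ marks with probability at least $p_i-o(1)$. For $v\in P$, it receives at least one mark with probability at least $\prod_{x\ge1}(1-e^{-cx})-o(1)$.

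We next bound the times at which marks reach $C$. In the branching process without truncation, the sum of $e^{\zeta t}$ over the arrival times $t$ in $C$ has mean
\[
\prod_{\text{blocks crossed}}\frac{r}{\theta-\zeta}=O\Big(\Big(\frac r{H-\zeta}\Big)^{h}\Big).
\]
By Markov's inequality and~\eqref{eq:parameters}, there is $\eps'<\eps$ such that whp no mark arrives after time $(\kappa_1+\eps')\log n$.

Once $X\ge1$, \eqref{eq:super} shows that $\sigma$ occurs before $X$ vanishes with probability at least $1-r^{-1/2}$. Together with~\eqref{eq:exit}, this proves (ii), including the case $v\in C$.

For (i), let $I_t$ be the number of arrows from mutants of $P_h$ to $C$ up to time $t$. Before $\sigma$, each such arrow raises $X$ with probability at least $\delta/2$. Define $a>1$ by $1/a=1-\frac\delta2(1-r^{-1/2})$. These arrows were not used in deriving~\eqref{eq:super}, so $a^{I_t}r^{-X_t/2}$ is a supermartingale up to time $\sigma$. The probability that $I_t\ge M$ and $X_t=0$ at some time $t\le\sigma$ is thus at most $a^{-M}$. With~\eqref{eq:exit}, this gives the first claim of (i).

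Finally, the marked vertices are exactly the mutants until there is a collision, a truncation or an arrival in $C$. With probability $1-p_i$, the limiting branching process has finite total size and finite duration. This gives the second claim.
\end{proof}

\subsection{Once the latch is taken, the residents disappear quickly}\label{sec:sweep}

\begin{lem}\label{lem:sweep}
Uniformly over initial configurations with $X_0\ge(1-\delta/2)m$, whp fixation occurs by time $(\kappa_2+\eps)\log n$.
\end{lem}

Set $\Lambda=\log^2n$. We need an estimate for a single block, which is proved at the end of this subsection.

\begin{lem}\label{lem:spread}
Let $\alpha,\beta>0$ and $y<\alpha/(\alpha+\beta)$. There is a constant $d$ such that, for every block $U$ and every $t\ge0$, the following holds with probability $1-o(1/n)$, simultaneously for all $t'\in[t+d,\Lambda]$. If throughout $[t,t']$ each resident of $U$ turns into a mutant at rate at least $\alpha$, and each mutant of $U$ turns into a resident at rate at most $\beta$, then $|A_{t'}\cap U|\ge y|U|$.
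\end{lem}

Suppose that mutants supply a share at least $z$ of the temperature $\theta$ of each vertex of $U$. Then the two rates are at least $r\theta z$ and at most $\theta(1-z)$. For $0<z<1$, Lemma~\ref{lem:spread} thus applies to any $y<\phi(z)$, where
\[
\phi(z)=\frac{rz}{rz+1-z}>z .
\]

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Call a block \emph{full} if a proportion at least $1-\delta$ of its vertices carry mutants. We follow the mutants around the graph.

\paragraph{The latch and the filter.}
Each time $X$ drops below $(1-\delta/2)m$, it falls below $(1-\delta)m$ before recovering with probability $e^{-\Omega(m)}$, by~\eqref{eq:super}. The mean number of such drops before time $\Lambda$ is $O(m\Lambda)$. So whp $C$ is full throughout $[0,\Lambda]$. Since $\phi(1-\delta)>1-\delta$, we may apply Lemma~\ref{lem:spread} to $F_1,\dots,F_L$ in turn. Whp they are all full throughout $[t_1,\Lambda]$, where $t_1=O(L)$. Let $\sigma_1$ be the first time from $t_1$ onwards at which one of them is not full.

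Fix $\omega$ with $1<\omega<r(1-\delta)$, and put $\Phi_t=\sum_{i=2}^L\omega^i|F_i\setminus A_t|$. For $i\ge2$, residents are created in $F_i$ at rate at most $|F_{i-1}\setminus A_t|$. During $[t_1,\sigma_1)$, each of them is replaced by a mutant at rate at least $r(1-\delta)$. Hence, for $t\ge t_1$,
\[
\frac d{dt}\E[\Phi_t;\,t<\sigma_1]\le\omega^2m-\big(r(1-\delta)-\omega\big)\,\E[\Phi_t;\,t<\sigma_1].
\]
Since $\Phi_{t_1}\le Lm\omega^L$, there is $t_2=O(L)$ such that $\E[\,|F_L\setminus A_t|;\,t<\sigma_1]=O(m\omega^{-L})$ for $t\ge t_2$. Let $\sigma_2$ be the first time after $t_2$ at which a neutral arrow leaves a resident of $F_L$. As $\Lambda m\omega^{-L}\to0$, whp $\sigma_2>\Lambda$.

\paragraph{The cascade, the sprinkler and the body.}
Let $Q=D\cup J\cup B$. For $v\in Q$, let $\Gamma$ be the time that the ancestral line of $(v,t)$ takes to reach $F_L$, the arrows being extended to negative times. It is a sum of independent exponential variables. At most $k\le\log_2n$ of them have rate $\frac12+o(1)$, and at most $2\ell$ others have limiting rate at least $\theta_0>\lambda$. Thus $\E e^{\lambda\Gamma}\le n^{g+o(1)}$.

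If $t<\sigma_2$ and $\Gamma<t-t_2$, then the line comes from a mutant of $F_L$, and so $v\in A_t$. Put $t_3=(g/\lambda+\delta)\log n$. Markov's inequality gives
\begin{equation}\label{eq:Q}
\E[\,|Q\setminus A_t|;\,t<\sigma_2]\le n^{1-\delta\lambda+o(1)}e^{-\lambda(t-t_3)}\qquad(t\ge t_3).
\end{equation}
During $[t_3,\sigma_2)$, new residents in $Q$ can only come from neutral arrows leaving residents of $Q$. Integrating~\eqref{eq:Q}, the mean number of these arrows is $o(n)$. Hence whp $J$ and $B_{2\ell}$ are full throughout $[t_3,\Lambda]$.

\paragraph{The funnel.}
Suppose that $J$ and $B_{2\ell}$ are full, and that every $P_i$ has a proportion at least $y\in[0,1-\delta]$ of mutants. Then mutants supply a share at least $z(y)-o(1)$ of the temperature of each vertex of $P$, where
\[
z(y)=\frac{Hy+\eta(1-\delta)}{H+\eta}\in(0,1),\qquad z(y)\ge y .
\]
By compactness, $\phi(z(y))-y$ is bounded below by a positive constant. Starting from $y=0$, we apply Lemma~\ref{lem:spread} to all $h$ blocks at once, and repeat this a bounded number of times. Whp all the $P_i$ are full throughout $[t_4,\Lambda]$, where $t_4=t_3+O(1)$.

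Let $\sigma_3$ be the minimum of $\sigma_2$ and the first time from $t_4$ onwards at which one of $J,B_{2\ell},P_1,\dots,P_h$ is not full. Whp $\sigma_3>\Lambda$. Residents are created in $P$ at rate at most $|P\setminus A_t|+|Q\setminus A_t|$. During $[t_4,\sigma_3)$, each resident of $P$ is replaced by a mutant at rate at least $r(1-\delta)H$. So for $t\ge t_4$, the function $\psi(t)=\E[\,|P\setminus A_t|;\,t<\sigma_3]$ satisfies
\[
\psi'(t)\le-\big(r(1-\delta)H-1\big)\psi(t)+ne^{-\lambda(t-t_3)} .
\]
Since $\lambda<r(1-\delta)H-1$, we obtain
\begin{equation}\label{eq:P}
\psi(t)=O\big(ne^{-\lambda(t-t_3)}\big).
\end{equation}

\paragraph{The last residents.}
Put $t_5=t_3+(1/\lambda+\delta)\log n$. Integrating~\eqref{eq:P}, whp no neutral arrow leaves a resident of $P$ during $[t_5,\Lambda]$. Apart from these arrows, and while $C$ is full, the number of residents in $C$ has drift at most $-\frac12(r-1)(1-\delta)$ times its value. As $\log m=o(L)$, whp $C$ has no resident during $[t_5+L,\Lambda]$.

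An ancestral line starting in $F$ needs more than time $9L$ to reach $C$ with probability at most $(2e^{-9/4})^L=o(1/|F|)$. So whp $F$ has no resident at time $t_5+10L$. By~\eqref{eq:Q} and~\eqref{eq:P}, whp $Q$ and $P$ have none at that time either. Finally, $t_5+10L\le(\kappa_2+\eps)\log n$ for large $n$, by~\eqref{eq:parameters}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Only one vertex changes type at a time. Until the condition on the rates first fails, the indicators of the mutants in $U$ can therefore be coupled to dominate $|U|$ independent $\{0,1\}$-valued chains. These start from $0$ at time $t$, jump up at rate $\alpha$ and jump down at rate $\beta$.

Choose $c>0$ and $d$ such that each chain equals $1$ with probability at least $y+3c$ at every time from $t+d$ onwards. Cut $[t+d,\Lambda]$ into $O(\Lambda)$ intervals of length at most $c/\beta$. At the start of any one interval, at least $(y+2c)|U|$ chains equal $1$, and at most $2c|U|$ downward jumps occur during the interval, except with probability $e^{-\Omega(|U|)}$. Since $|U|\ge\log^5n$, a union bound completes the proof.
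\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Set $t_*=(\kappa_1+\kappa_2+2\eps)\log n$. Since $\ft_r$ is an expectation, we also need to control atypical trajectories.

\begin{lem}\label{lem:uniform}
There is $c_1$, independent of $\ell$, such that $\E\tau\le c_1\log n$ for all large $n$ and every initial configuration.
\end{lem}

\begin{proof}
If $B\cup P\cup C$ contains a mutant, then fixation occurs within time $t_*$ with probability at least $c_0-o(1)$. This follows from monotonicity and Lemmas~\ref{lem:latch}(ii) and~\ref{lem:sweep}.

Suppose instead that the mutants survive until time $t$ without leaving $F\cup D\cup J$. Then this set contains an open path of duration $t$, which uses at most $L+k$ arrows. All temperatures exceed $\theta_0/2$ for large $n$, so the mean number of such paths is at most
\[
Ne^{-\theta_0t/2}\sum_{j\le L+k}\frac{(rt)^j}{j!}\le N\Big(\frac{4r}{\theta_0}\Big)^{L+k}e^{-\theta_0t/4}.
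\]
This is $o(1)$ for $t=c_2\log n$, where $c_2$ depends only on $r$ and $\theta_0$. Thus $\P(\tau\le c_2\log n+t_*)\ge c_0/2$ from every configuration, and the claim follows from the Markov property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
By Lemmas~\ref{lem:latch}(i) and~\ref{lem:sweep}, a mutant starting in $B_i$ fixes by time $t_*$ with probability at least $p_i-o(1)$, and dies out by that time with probability at least $1-p_i-o(1)$. By~\eqref{eq:average}, for large $\ell$ and then large $n$,
\[
\fp_r(G_N)\ge\max\big(a_b(r)-\eps,\ a_b(r)/2\big).
\]
Moreover, starting from a uniform vertex, $\P(\tau>t_*)\le|V\setminus B|/N+o(1)\le c_3/\ell$ for large $n$, where $c_3$ does not depend on $\ell$. Lemma~\ref{lem:uniform} then gives $\E(\tau-t_*)^+\le(c_1c_3/\ell)\log n$.

Let $t_0=(\log N)/(r-1)$. We have $t_0\le t_*$ for large $n$, since $(r-1)(\kappa_1+\kappa_2)\ge\frac1r+\frac1{r+1}>1$. Hence
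\[
\int_0^\tau\big(N+(r-1)|A_t|\big)\,dt\le Nt_0+rN(t_*-t_0)+(r-1)\int_0^{t_0}|A_t|\,dt+rN(\tau-t_*)^+ .
\]
The first two terms add up to $rNt_*-N\log N$, and the third has mean at most $N$ by Lemma~\ref{lem:growth}. By~\eqref{eq:steps},
\[
\limsup_{N\to\infty}\frac{\ft_r(G_N)}{N\log N}\le r(\kappa_1+\kappa_2+2\eps)-1+\frac{2rc_1c_3}{\ell\,a_b(r)} .
\]
Take $\ell$ so large that the last term is less than $\eps$. Since $\eps$ was arbitrary, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $s=r-1$. By~\eqref{eq:KN} and Proposition~\ref{prop:construction}, the ratios to be estimated are
\begin{align*}
\mathsf R_{\fp}&:=\frac{a_b(r)}{1-1/r}=\frac{r+1}{b+1}\Big(\frac{b^2}{br+1}+\frac1{r+b}\Big),\\
\mathsf R_{\ft}&:=\frac{s}{r+1}\big(r(\kappa_1+\kappa_2)-1\big)=\frac1{2+s}\Big(\frac s{\log r}-s+\frac r{r+1}\big(1-\log_2(3-2r^2)\big)\Big).
\end{align*}
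Let $r\le1.1$ and take $b=4$, which is allowed because $4(r^2-1)\le0.84$. Then
\[
\mathsf R_{\fp}\ge\frac15\Big(16\cdot\frac{2.1}{5.4}+\frac25\Big)>1.32 .
\]
The function $-\log_2(3-2r^2)$ is convex, vanishes at $r=1$ and is less than $0.786$ at $r=1.1$, so it is at most $7.86\,s$. We also have $s/\log r\le1+s/2$ and $r/(r+1)\le\min(\frac12+\frac s4,\frac{11}{21})$. Therefore
\[
\mathsf R_{\ft}\le\frac{1.5+3.87\,s}{2+s}\le\frac{1.887}{2.1}<0.899 .
\]
This proves the first assertion. For fixed $b$, as $r\downarrow1$ we have $\mathsf R_{\ft}\to\frac34$ and $\mathsf R_{\fp}\to2(b^2+1)/(b+1)^2$. Taking $b$ large proves the second.
\end{proof}

\begin{remark}\label{rem:range}
Given $R>r$, the graphs $G_N$ are amplifiers at every fitness $q\in[r,R]$, provided that $\ell$ and then $N$ are large enough. Indeed, without the bound on arrival times, the proof of Lemma~\ref{lem:latch}(i) applies at any fitness $q\ge r$ and bounds $\P(\sigma<\infty)$ from below. Lemma~\ref{lem:sweep} remains true by monotonicity. Thus $\fp_q(G_N)$ is at least $a_b(q)$, up to an arbitrarily small error. Moreover $a_b(q)>1-1/q$, by strict convexity of $x\mapsto q/(q+x)$. Since $\fp_q(G_N)$ increases with $q$, it suffices to treat finitely many values of $q$.
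\end{remark}

\section{For fitness close to one, an amplifier saves at most a quarter of the time}\label{sec:lower}

In this section $G$ is an arbitrary graph. Lemma~\ref{lem:growth} already limits the speed at which the mutants multiply. It remains to show that the residents cannot all disappear soon afterwards.

\subsection{If mutants can fix, then many neutral families survive}

The \emph{neutral family} of $u$ at time $t$ is the set of vertices $v$ such that the ancestral line of $(v,t)$ is at $u$ at time $0$. It depends only on the neutral arrows. Let $S_t(u)$ be the event that it is not empty, and put $\rho_t(u)=\P(S_t(u))$. The following correlation inequality goes back to Arratia~\cite{Arratia}. We recall the argument, since we need it for general rates.

\begin{lem}\label{lem:negative}
For $u\ne v$ we have $\P(S_t(u)\cap S_t(v))\le\rho_t(u)\rho_t(v)$.
\end{lem}

\begin{proof}
We use the following theorem of Harris~\cite{Harris77}. Consider a monotone continuous-time Markov chain on a finite partially ordered set, which jumps only between comparable states and starts from a deterministic state. Then any two increasing events are positively correlated at every time.

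Give $u$ the label $1$, give $v$ the label $-1$ and give all other vertices the label $0$. Copy the labels along the neutral arrows. This defines such a chain on $\{-1,0,1\}^V$. The event $S_t(u)$ is increasing and the event $S_t(v)$ is decreasing.
\end{proof}

\begin{lem}\label{lem:families}
Let $q>1$ and $\mu>q-1$. Let $f(u)$ be the fixation probability of one mutant of fitness $q$ placed at $u$. There is $c>0$, depending only on $q$ and $\mu$, such that
\[
\rho_t(u)\ge c\,e^{-\mu t}f(u)^q\qquad\text{for all }u\in V\text{ and }t\ge0 .
\]
\end{lem}

\begin{proof}
The fixation probability from $\{u,v\}$ is at most $f(u)+f(v)$. Conditioning on the first transition therefore gives $\theta f\le qWf$. By Jensen's inequality,
\begin{equation}\label{eq:power}
W(f^q)\ge(Wf)^q\ge(\theta/q)^qf^q .
\end{equation}
Lemma~\ref{lem:negative} gives $\P(S_t(u)\cup S_t(v))-\rho_t(u)\ge(1-\rho_t(u))\rho_t(v)$ for $u\ne v$. The backward equation then yields
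\begin{equation}\label{eq:rho}
\rho_t'\ge(1-\rho_t)\,W\rho_t-\theta\rho_t .
\end{equation}
Choose $c\in(0,1)$ so small that
\[
\max_{x\ge0}\big(x-(1-c)(x/q)^q\big)=(q-1)(1-c)^{-1/(q-1)}<\mu,
\]
and set $w_t=ce^{-\mu t}f^q$. Then $0<w_t\le c$ and $w_0<\rho_0=1$. Suppose that there is a first time $t$ at which $\rho_t(u)=w_t(u)$ for some $u$. At that time $\rho_t\ge w_t$ everywhere, and $\rho_t'(u)\le w_t'(u)$. But~\eqref{eq:power} and~\eqref{eq:rho} give
\[
\rho_t'(u)\ge\big((1-c)(\theta(u)/q)^q-\theta(u)\big)\,w_t(u)>-\mu w_t(u)=w_t'(u),
\]
which is a contradiction.
\end{proof}

\subsection{Few ancestral lines are much exposed to selection}

Define the \emph{exposure} of an ancestral line over a time interval to be the integral of the temperature along it. Given the neutral arrows, the number of selective arrows whose tips land on the line is Poisson, with mean $r-1$ times the exposure.

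\begin{lem}\label{lem:exposure}
For $t,x\ge0$, the mean number of vertices $v$ such that the ancestral line of $(v,t)$ has exposure more than $t+x$ over $[0,t]$ is at most $Ne^{-x}$.
\end{lem}

\begin{proof}
An ancestral line is a Markov chain with generator $W^{\top}-\operatorname{diag}(\theta)$. By the Feynman--Kac formula, the exponential of its exposure has mean $(e^{tW^\top}\mathbf 1)(v)$. Since $W\mathbf 1=\mathbf 1$, the sum of these means over $v$ is $Ne^t$. The claim follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\mu>q-1$ and $\eps\in(0,1)$, and set
\[
\nu=(r-1)(1+\mu+\eps),\qquad t_1=\frac{(1-\eps)\log N}{r-1},\qquad t_2=\frac{(1-\eps)\log N}{\mu+\nu}.
\]
We show that some resident is present at time $t_1+t_2$, with probability tending to $1$ as $N\to\infty$.

By Lemma~\ref{lem:growth}, whp $|A_{t_1}|\le N^{1-\eps/2}$. Condition on such a set $A_{t_1}$, and start the neutral families afresh at time $t_1$. Let $Z$ be the number of vertices $u\notin A_{t_1}$ whose family is not empty at time $t_1+t_2$. By Lemma~\ref{lem:families} and Jensen's inequality,
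\[
\E Z\ge ce^{-\mu t_2}\big(N\fp_q(G_N)^q-|A_{t_1}|\big)=\Omega(Ne^{-\mu t_2}),
\]
which tends to infinity. Lemma~\ref{lem:negative} gives $\operatorname{Var}Z\le\E Z$, so whp $Z\ge\E Z/2$.

Choose one vertex at time $t_1+t_2$ in each of these $Z$ families, by a rule that depends only on the neutral arrows. Follow their ancestral lines back to time $t_1$. Two lines that meet stay together, so these $Z$ lines are disjoint in space and time. By Lemma~\ref{lem:exposure}, the mean number of them with exposure more than $(1+\mu+\eps)t_2$ is at most $Ne^{-(\mu+\eps)t_2}=o(\E Z)$. Hence whp at least $\E Z/4$ of the lines have exposure at most $(1+\mu+\eps)t_2$.

Given the neutral arrows, each of these lines avoids the tips of all selective arrows with probability at least $e^{-\nu t_2}$. These events are independent because the lines are disjoint. Since $e^{-\nu t_2}\,\E Z=\Omega(N^\eps)$, whp at least one of them occurs. The corresponding line carries a resident at time $t_1$, and therefore throughout $[t_1,t_1+t_2]$.

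Thus fixation by time $t_1+t_2$ has probability $o(1)$, whereas $\fp_r(G_N)\ge\fp_q(G_N)$ stays bounded away from zero. By~\eqref{eq:steps},
\[
\ft_r(G_N)\ge N\,\E[\tau\mid\text{fixation}]\ge(1-o(1))\,N(t_1+t_2).
\]
As $\eps\downarrow0$ and $\mu\downarrow q-1$, we have $\mu+\nu\to qr-1$, and the theorem follows.
\end{proof}

\section{Open questions}\label{sec:open}

Our results leave three natural questions unanswered.
\begin{enumerate}
\item[(1)] Is there a graph $G$ with $\fp_q(G)>\fp_q(K_N)$ for every $q>1$, and $\ft_r(G)<\ft_r(K_N)$ for some $r>1$? By Theorem~\ref{thm:lower}, for fixed $r$ and large $N$ such a graph can save a proportion at most $(r-1)/(r+1)+o(1)$ of the time.
\item[(2)] Does Theorem~\ref{thm:main} have an analogue for undirected graphs? Our construction relies on a one-way circulation of offspring from the latch through the body and back.
\item[(3)] For fixed $r$, what is the smallest limit of $\ft_r(G_N)/\ft_r(K_N)$ among amplifiers at fitness $r$? At $r=1.1$ it lies between $0.70$ and $0.90$. Is it less than $1$ for every $r>1$?
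\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Arratia}
R.~Arratia.
Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$.
\emph{Ann. Probab.} 9 (1981), 909--936.

\bibitem{BG}
M.~Bramson and D.~Griffeath.
On the Williams--Bjerknes tumour growth model I.
\emph{Ann. Probab.} 9 (1981), 173--185.

\bibitem{BNT}
D.~A. Brewster, M.~A. Nowak and J.~Tkadlec.
Fixation times on directed graphs.
arXiv:2308.02762.

\bibitem{DGRS}
J.~D\'iaz, L.~A. Goldberg, D.~Richerby and M.~Serna.
Absorption time of the Moran process.
\emph{Random Structures Algorithms} 49 (2016), 137--159.

\bibitem{FRT}
M.~Frean, P.~B. Rainey and A.~Traulsen.
The effect of population structure on the rate of evolution.
\emph{Proc. R. Soc. B} 280 (2013), 20130211.

\bibitem{Harris77}
T.~E. Harris.
A correlation inequality for Markov processes in partially ordered state spaces.
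\emph{Ann. Probab.} 5 (1977), 451--454.

\bibitem{Harris78}
T.~E. Harris.
Additive set-valued Markov processes and graphical methods.
\emph{Ann. Probab.} 6 (1978), 355--378.

\bibitem{HT}
L.~Hindersin and A.~Traulsen.
Counterintuitive properties of the fixation time in network-structured populations.
\emph{J. R. Soc. Interface} 11 (2014), 20140606.

\bibitem{KT}
L.~Kopfov\'a and J.~Tkadlec.
Colonization times in Moran process on graphs.
arXiv:2410.09476.

\bibitem{LHN}
E.~Lieberman, C.~Hauert and M.~A. Nowak.
Evolutionary dynamics on graphs.
\emph{Nature} 433 (2005), 312--316.

\bibitem{MGP}
T.~Monk, P.~Green and M.~Paulin.
Martingales and fixation probabilities of evolutionary graphs.
\emph{Proc. R. Soc. A} 470 (2014), 20130730.

\bibitem{TPCN19}
J.~Tkadlec, A.~Pavlogiannis, K.~Chatterjee and M.~A. Nowak.
Population structure determines the tradeoff between fixation probability and fixation time.
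\emph{Commun. Biol.} 2 (2019), 138.
We refer to the version arXiv:1810.02687, where the question is item~(a) of the Discussion.

\bibitem{TPCN21}
J.~Tkadlec, A.~Pavlogiannis, K.~Chatterjee and M.~A. Nowak.
Fast and strong amplifiers of natural selection.
\emph{Nat. Commun.} 12 (2021), 4009.

\end{thebibliography}

\end{document}
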